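\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{myclaim}[theorem]{Claim}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTp}{\mathrm{OPT}_{\mathrm{pre}}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Precedence-constrained Scheduling of Malleable Jobs without Preemption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimizing the makespan of precedence-constrained jobs on identical machines is one of the oldest problems in approximation algorithms. A job is {\em malleable} if it can use several machines at once, at a rate given by its processing function. For concave processing functions, Makarychev and Panigrahi obtained a $(2+\epsilon)$-approximation when jobs may be preempted. Without preemption, the best known ratio is $2.8027$, due to Jansen and Ohnesorge. We give a deterministic $(2+\epsilon)$-approximation without preemption: every job runs uninterrupted on a fixed integral number of machines. We do not need concavity. It suffices that additional machines never slow a job down and never reduce its total work. The ratio is optimal under the hypothesis with which Svensson proved Graham's bound tight. When allocations may be fractional, or the number of machines is large, the guarantee holds even against the best preemptive schedule.
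\end{abstract}

\section{Introduction}

In 1966, Graham~\cite{Graham66} showed that list scheduling is a $(2-1/m)$-approximation for the makespan of precedence-constrained jobs on $m$ identical machines. Svensson~\cite{Svensson11} proved that no constant below $2$ is achievable in polynomial time, assuming $\mathrm{P}\ne\mathrm{NP}$ and a strengthened form of the Unique Games Conjecture due to Bansal and Khot~\cite{BK09}.

Many parallel workloads consist of {\em malleable} jobs, which finish sooner when they are given more machines. Makarychev and Panigrahi~\cite{MP14} extended Graham's factor, up to $\epsilon$, to such jobs. Their schedule redistributes the machines whenever a job completes. For schedules that cannot do this, a long sequence of papers has lowered the ratio from $5.24$~\cite{LTW02} to $2.8027$~\cite{JO26}, the latter under a convexity assumption. We close the remaining gap.

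The input is a set $J$ of $n$ jobs, a directed acyclic graph on $J$, and the number of machines $m$. We write $i\prec j$ if the graph has a directed path from $i$ to $j\neq i$. A {\em chain} is a set of pairwise comparable jobs. Job $j$ has a size $s_j>0$ and a {\em processing function} $p_j$ on $\{0,1,\dots,m\}$, given as a table of rationals, with $p_j(0)=0$ and $p_j(a)>0$ for $a>0$. On $a$ machines it takes time $t_j(a)=s_j/p_j(a)$ and performs {\em work} $a\,t_j(a)$. A {\em non-preemptive schedule} chooses an allocation $a_j\in\{1,\dots,m\}$ and a start time for every job, and runs $j$ on $a_j$ machines for $t_j(a_j)$ consecutive time units. It must obey two rules.
\begin{itemize}
\item {\em Capacity:} the allocations of the jobs running at any moment add up to at most $m$.
\item {\em Precedence:} if $i\prec j$, then $i$ finishes by the time $j$ starts.
\end{itemize}
The machines of a job need not have consecutive indices. We denote the least makespan of such a schedule by $\OPT$. Jobs scheduled in this way are also called {\em moldable}.

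\head{Preemption.}
In the model of~\cite{MP14}, job $j$ receives a real amount $z_j(\tau)\in[0,m]$ of machines at time $\tau$. It finishes when the integral of $p_j(z_j(\tau))$ reaches $s_j$, where $p_j$ is extended by linear interpolation. The same two rules apply. We denote the infimum of the makespans in this model by $\OPTp$, so that $\OPTp\le\OPT$. None of our algorithms uses preemption.

\head{Processing Functions.}
We call $p_j$ {\em monotone} if $p_j(z)$ is non-decreasing and $p_j(z)/z$ is non-increasing. Equivalently, time does not increase and work does not decrease with the allocation. This is the model of Lep\`ere, Trystram and Woeginger~\cite{LTW02}. It contains the non-decreasing concave functions of~\cite{MP14,JZ12} and the convex-work model of~\cite{CC13,Chen26,JO26}. All processing functions in this paper are monotone.

\head{Integrality of machines.}
With preemption, a fractional allocation can be simulated by time sharing. Without preemption it cannot, and most of our effort goes into making allocations integral. Fractional allocations are output only in Theorem~\ref{thm:frac}.

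\head{Our Results.}
Our main theorem removes both preemption and concavity from the main theorem of~\cite{MP14}.

\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$, there is a deterministic polynomial-time algorithm that, given monotone processing functions, arbitrary precedence constraints and any number of machines, outputs a non-preemptive schedule of makespan at most $(2+\epsilon)\OPT$.
\end{theorem}

The best previous ratios were $2.8027$ for concave functions and for the convex-work model~\cite{JO26}, and more than $3.41$ for monotone functions~\cite{Chen18}. Graham's problem is the special case $p_j(a)=1$ for all $a\ge1$. Hence the constant $2$ is optimal under the assumptions of~\cite{Svensson11}.

Theorem~\ref{thm:main} combines two algorithms. The first handles large $m$ and competes with the preemptive optimum. The second matches Graham's ratio, up to $\epsilon$, for each fixed $m$.

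\begin{theorem}\label{thm:many}
Let $m\ge10^5$, and let $h$ be the largest integer with $4h^3\ln m\le m$. A non-preemptive schedule of makespan at most
\[
(2+7/h)\,\OPTp=\big(2+O((\log m/m)^{1/3})\big)\,\OPTp
\]
can be computed deterministically in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:few}
For every $m$ and $\epsilon\in(0,1]$, a non-preemptive schedule of makespan at most $(2-1/m+\epsilon)\OPT$ can be computed deterministically in time $(2nm/\epsilon)^{O(m^2/\epsilon^2)}$ times a polynomial in the input length.
\end{theorem}

The exponent in Theorem~\ref{thm:few}, and hence in Theorem~\ref{thm:main}, is large, and we make no claim of practicality for it. If machines are divisible, as in~\cite{MP14}, then a single minimum-cost flow computation suffices for every $m$.

\begin{theorem}\label{thm:frac}
Let the functions $p_j$ be defined on $[0,m]$, and let $0\le\gamma_1\le\gamma_2\le1$. Suppose that every $p_j(z)/z^{\gamma_1}$ is non-decreasing and every $p_j(z)/z^{\gamma_2}$ is non-increasing. With $\mathrm{poly}(n,1/\epsilon)$ function evaluations and arithmetic operations, one can compute a schedule of makespan at most $(1+\gamma_2-\gamma_1+\epsilon)\OPTp$ in which each job runs uninterrupted on a fixed fractional allocation.
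\end{theorem}

Every monotone function qualifies with $\gamma_1=0$ and $\gamma_2=1$. The case $\gamma_1=\gamma_2$ gives the $(1+\epsilon)$ ratio of~\cite{MP14} for power functions. Thus Theorem~\ref{thm:frac} implies both approximation theorems of~\cite{MP14}, and it also covers power functions whose exponents depend on the job.

\head{Our Techniques.}
Earlier non-preemptive algorithms round a linear program to obtain allocations, cap the allocations, and run list scheduling. They lose a constant in the rounding and another in the cap. We use neither step. Instead, we send the machines through the precedence order as a flow, and the {\em share} of a job is the flow through it. Jobs that run together are incomparable, so the capacity rule holds automatically. We choose a flow in which only longest chains carry machines. The makespan is then an average of chain lengths, and this average is at most the sum of the two classical lower bounds. This proves Theorem~\ref{thm:frac}.

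When $m$ is large, a big share can simply be rounded down. A job with a small share runs on somewhat more machines than its share, during a random piece of its time window. The few jobs that meet an overload are moved to a spare machine.

When $m$ is constant, there is no concentration, and we use dynamic programming. We cut an optimal schedule recursively. At each cut we remove a batch of jobs, so that both remaining parts are described by a constant number of jobs. A batch is run by list scheduling while the rest of the schedule waits, and this can waste as much time as its longest chain. The key step is to cut through the {\em longest remaining job}. The waste is then a small fraction of the length of that job plus the total length of the batch. None of these jobs is ever charged again, so the loss does not grow with the depth of the recursion.

\head{Related Work.}
For monotone functions, Lep\`ere, Trystram and Woeginger~\cite{LTW02} obtained the ratio $3+\sqrt5$, using the time-cost tradeoff rounding of Skutella~\cite{Skutella98}. Jansen and Zhang~\cite{JZ06} improved it to $4.7306$, and Chen~\cite{Chen18} reported ratios approaching $2+\sqrt2$. For concave functions, Jansen and Zhang~\cite{JZ12} obtained $3.2920$. For the convex-work model, Chen and Chu~\cite{CC13} obtained $2+\sqrt2$. Very recently, Chen~\cite{Chen26} reached $3.0163$ in that model and $2.9740$ for concave functions, and Jansen and Ohnesorge~\cite{JO26} independently reached $2.8027$ for both. Orders of bounded width admit an FPTAS~\cite{GKM14}.

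Several of our ingredients come from earlier work. Prasanna and Musicus~\cite{PM96} showed that, for a common power function, optimal allocations behave like a flow through the task graph. Das {\em et al.}~\cite{Das19} studied resources that are routed along paths. Our flow maximizes Rosenthal's potential~\cite{Rosenthal73}, which we optimize by minimum-cost flow as in~\cite{FPT04}. Its analysis resembles the smoothness arguments used for the price of anarchy~\cite{Roughgarden15}. For linear speedup, its continuous version is the entropy program of Csisz\'ar {\em et al.}~\cite{CKLMS90}. We derandomize with Raghavan's pessimistic estimators~\cite{Raghavan88}.

For unit jobs on a fixed number of machines, the approximation schemes of Levey and Rothvoss~\cite{LR16} and Li~\cite{Li21} cut time recursively, set aside jobs that form only short chains, and reinsert discarded jobs at the end. Dynamic programs over job sets with short descriptions appear in~\cite{DW84,NSW25} and in the recent exact polynomial-time algorithms for unit jobs~\cite{OpenAI26,Jansen26}. Our dynamic program borrows these ideas but uses none of these results.

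\section{Flow Program}\label{sec:flow}

We state the flow argument for general {\em duration functions}, since we apply it twice. A duration function for job $j$ is a non-increasing function $\ell_j:(0,m]\to(0,\infty)$. The value $\ell_j(x)$ is the time we reserve for $j$ when its share is $x$. For $\alpha,\beta\ge0$, we call $\ell_j$ {\em $(\alpha,\beta)$-bounded} if
\begin{equation}\label{eq:bounded}
\ell_j(x)\,p_j(z)\le s_j\Big(\alpha+\beta\,\frac zx\Big)\qquad\text{for all }x,z\in(0,m].
\end{equation}

Consider a preemptive schedule of makespan $T$. We may assume that it gives no machines to finished jobs. Let $y_j$ be the total time during which $z_j(\tau)>0$, and let $w_j=\int z_j(\tau)\,d\tau$. The next claim contains the chain and work constraints of the relaxation in~\cite{MP14}.

\begin{myclaim}\label{claim:lb}
We have $\sum_{j\in C}y_j\le T$ for every chain $C$, and $\sum_jw_j\le mT$. If $\ell_j$ is $(\alpha,\beta)$-bounded, then $\ell_j(x)\le\alpha y_j+\beta w_j/x$ for all $x\in(0,m]$.
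\end{myclaim}
\begin{proof}
The first two inequalities follow from the precedence and capacity rules. For the third, put $z=z_j(\tau)$ in~\eqref{eq:bounded} and integrate over the times at which $z_j(\tau)>0$. The left side becomes $\ell_j(x)s_j$, and the right side becomes $s_j(\alpha y_j+\beta w_j/x)$.
\end{proof}

Fix a capacity $M\in(0,m]$ and a positive integer $N$, and let $\eta=M/(N+n)$. The {\em flow program} chooses $N$ chains $C_1,\dots,C_N$, which may repeat or be empty, so as to
\begin{equation}\label{eq:flow}
\textbf{maximize}\quad\Phi=\sum_{j\in J}\sum_{k=1}^{f_j}\ell_j(k\eta),\qquad\text{where }f_j=|\{r:j\in C_r\}|.
\end{equation}
Appendix~\ref{ap:flow} shows how to solve it exactly with $\mathrm{poly}(n,N)$ operations.

Given an optimal solution, define the {\em share} of job $j$ as $x_j=(f_j+1)\eta$, and note that $x_j\le M$. Let $S_j$ be the largest value of $\sum_{i\in C}\ell_i(x_i)$ over the chains $C$ of strict predecessors of $j$. The {\em window} of $j$ is $I_j=[S_j,S_j+\ell_j(x_j))$. Let $D$ be the time at which the last window ends.

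\begin{lemma}\label{lem:flow}
Suppose that all duration functions are $(\alpha,\beta)$-bounded. Then:
\begin{enumerate}
\item[(a)] if $i\prec j$, then $I_i$ ends by the time $I_j$ starts;
\item[(b)] $\sum_{j:\,\tau\in I_j}x_j\le M$ for every time $\tau$;
\item[(c)] $D\le\big(\alpha+\beta\,(1+n/N)\,m/M\big)\,\OPTp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds by the choice of $S_j$. By (a), the jobs whose windows contain $\tau$ are pairwise incomparable, so each $C_r$ contains at most one of them. Their values $f_j$ therefore add up to at most $N$, and their shares add up to at most $(N+n)\eta=M$. This proves (b).

For (c), take a chain $C$ with $\sum_{j\in C}\ell_j(x_j)=D$, and consider replacing $C_r$ by $C$. Removing $C_r$ lowers $\Phi$ by $\sum_{j\in C_r}\ell_j(f_j\eta)$. Adding $C$ afterwards raises it by at least $\sum_{j\in C}\ell_j((f_j+1)\eta)=D$, because each $\ell_j$ is non-increasing. Optimality gives
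\[
D\le\sum_{j\in C_r}\ell_j(f_j\eta)\qquad\text{for }r=1,\dots,N.
\]
We add these inequalities and apply Claim~\ref{claim:lb} to any preemptive schedule, of makespan $T$:
\[
ND\le\sum_{j:\,f_j>0}f_j\,\ell_j(f_j\eta)
\le\alpha\sum_{r=1}^N\sum_{j\in C_r}y_j+\frac\beta\eta\sum_jw_j
\le\alpha NT+\frac{\beta mT}{\eta}.
\]
Dividing by $N$ and substituting $\eta=M/(N+n)$ proves (c).
\end{proof}

\section{Analysis for Fractional Allocations}

We now prove Theorem~\ref{thm:frac}. Take $\ell_j(x)=s_j/p_j(x)$, $M=m$ and $N=\lceil n/\epsilon\rceil$, and run job $j$ on $x_j$ machines throughout $I_j$. This completes $j$, and the schedule is feasible by parts (a) and (b) of Lemma~\ref{lem:flow} once we check that $\ell_j$ is bounded.

Let $\rho=z/x$. The hypothesis gives $p_j(z)/p_j(x)\le\rho^{\gamma_1}$ when $\rho\le1$, and $p_j(z)/p_j(x)\le\rho^{\gamma_2}$ when $\rho\ge1$. For $\gamma\in[\gamma_1,\gamma_2]$, concavity of $\rho^\gamma$ gives
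\[
\rho^\gamma\le1-\gamma+\gamma\rho\le1-\gamma_1+\gamma_2\rho.
\]
So $\ell_j$ is $(1-\gamma_1,\gamma_2)$-bounded. By Lemma~\ref{lem:flow}(c), the makespan is at most $(1-\gamma_1+\gamma_2(1+\epsilon))\OPTp$, which proves the theorem.

\section{Algorithm for Many Machines}

Let $m$ and $h$ be as in Theorem~\ref{thm:many}. Since $m\ge10^5$, we have $h\ge12$. Call an integer $a\ge1$ {\em admissible} for the share $x$ if $a\le\max\{x,2h\}$, and define
\begin{equation}\label{eq:ell}
\ell_j(x)=\min\big\{\lceil a/x\rceil\,t_j(a):\ a\text{ is admissible for }x\big\}.
\end{equation}
As $x$ grows, the admissible set grows and no term increases. Hence $\ell_j$ is a duration function.

The algorithm solves the flow program with $M=(1-3/h)m$ and $N=hn$. Let $a_j$ attain the minimum in~\eqref{eq:ell} for $x=x_j$, and let $k_j=\lceil a_j/x_j\rceil$. Then
\begin{equation}\label{eq:pattern}
a_j/k_j\le x_j,\qquad\text{and}\qquad k_j=1\ \text{ or }\ a_j\le2h.
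\end{equation}
The window $I_j$ consists of $k_j$ consecutive half-open {\em pieces} of length $t_j(a_j)$. Each job picks one of its pieces, uniformly and independently; we remove the randomness later. Let $\sigma_j$ be the start of the piece picked by $j$. Let $L(\tau)$ be the sum of $a_j$ over the jobs whose picked pieces contain $\tau$. Job $j$ is {\em rejected} if $L(\sigma_j)\ge m$, and {\em accepted} otherwise.

We make room for the rejected jobs by delaying all later starts. Let $\pi(\tau)$ be the sum of $t_j(1)$ over the rejected jobs with $\sigma_j<\tau$, and let $\pi^+(\tau)$ be the same sum over those with $\sigma_j\le\tau$. The output schedule is as follows.
\begin{itemize}
\item The rejected jobs with $\sigma_j=\tau$ run one after another, on one machine, during $[\tau+\pi(\tau),\tau+\pi^+(\tau))$.
\item An accepted job $j$ starts at time $\sigma_j+\pi^+(\sigma_j)$ on $a_j$ machines.
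\end{itemize}

\section{Analysis for Many Machines}

We first show that the restriction to admissible allocations costs little.

\begin{lemma}\label{lem:adm}
The function~\eqref{eq:ell} is $(1,1+1/h)$-bounded.
\end{lemma}
\begin{proof}
Both sides of~\eqref{eq:bounded} are linear in $z$ between consecutive integers, and the inequality is trivial at $z=0$. So it suffices to show, for every integer $b\in[1,m]$, that
\[
\ell_j(x)\le t_j(b)+(1+1/h)\,b\,t_j(b)/x.
\]
If $b$ is admissible, this follows from $\lceil b/x\rceil\le1+b/x$.

Otherwise, let $k=\lceil h/x\rceil$ and $a=\lfloor kx\rfloor$, so that $a\ge h$. If $x\ge h$, then $k=1$ and $a\le x$. If $x<h$, then $a<h+x<2h$. In both cases $a$ is admissible, and therefore $a<b$. Moreover,
\[
\lceil a/x\rceil\le k\le(a+1)/x\le(1+1/h)\,a/x.
\]
Since work is non-decreasing, $\ell_j(x)\le(1+1/h)\,a\,t_j(a)/x\le(1+1/h)\,b\,t_j(b)/x$.
\end{proof}

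\begin{lemma}\label{lem:feas}
For every choice of pieces, the output schedule is feasible. Its makespan is at most $D+\sum_{j\text{ rejected}}t_j(1)$.
\end{lemma}
\begin{proof}
Suppose that the piece of $i$ ends by time $\sigma_j$. Then $\pi^+(\sigma_i)\le\pi(\sigma_j)$. Whether or not $i$ is accepted, it finishes by time
\[
\sigma_i+t_i(a_i)+\pi^+(\sigma_i)\le\sigma_j+\pi(\sigma_j),
\]
and $j$ does not start before this time. With Lemma~\ref{lem:flow}(a), this proves the precedence rule. The left side also gives the bound on the makespan.

It follows as well that accepted jobs that run at the same moment have pairwise intersecting pieces. If $j$ has the latest $\sigma_j$ among them, then all these pieces contain $\sigma_j$. As $j$ is accepted, these jobs use at most $L(\sigma_j)\le m-1$ machines. Rejected jobs never overlap one another, so they use at most one further machine.
\end{proof}

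To control the rejected jobs, put $\lambda=1/(2h^2)$ and $q=1+\lambda$, and let
\[
\Psi=\sum_{j\in J}t_j(1)\,q^{L(\sigma_j)-m}\ \ge\sum_{j\text{ rejected}}t_j(1).
\]

\begin{lemma}\label{lem:psi}
$\E[\Psi]\le(2/m)\,\OPTp$.
\end{lemma}
\begin{proof}
Fix $j$ and condition on its piece, which starts at some time $\tau\in I_j$. Then $q^{L(\tau)}$ is a product of independent factors, one for each job whose window contains $\tau$. We bound their expectations using~\eqref{eq:pattern}.

A job $i$ with $k_i=1$ contributes $q^{a_i}\le e^{\lambda x_i}$. If $k_i>1$, then $\lambda a_i\le1/h$. For $i\ne j$, the inequality $e^\xi-1\le\xi(1+\xi)$ on $[0,1]$ shows that the expected factor is
\[
1+\frac{q^{a_i}-1}{k_i}\le1+\lambda(1+1/h)\frac{a_i}{k_i}\le e^{\lambda(1+1/h)x_i}.
\]
If $k_j>1$, the factor of $j$ itself is at most $e^{1/h}\le2$. By Lemma~\ref{lem:flow}(b),
\[
\E\big[q^{L(\sigma_j)}\big]\le2e^{\lambda(1+1/h)M}\le2e^{\lambda(1-2/h)m}.
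\]
On the other hand, $q^m\ge e^{\lambda(1-\lambda)m}\ge e^{\lambda(1-1/h)m}$. Hence
\[
\E\big[q^{L(\sigma_j)-m}\big]\le2e^{-m/(2h^3)}\le2/m^2.
\]
Finally, $p_j(z)\le z\,p_j(1)$ for all $z$, so $t_j(1)\le w_j$ in every preemptive schedule. Thus $\sum_jt_j(1)\le m\,\OPTp$ by Claim~\ref{claim:lb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Each job has at most $\lceil2h/\eta\rceil$ pieces, which is polynomially many. Suppose that the pieces of some jobs have been fixed. The conditional expectation of $\Psi$ is a sum, over the jobs $j$ and their pieces, of products of explicit rationals of polynomial length. So we can fix the pieces one job at a time without increasing this expectation, and obtain $\Psi\le(2/m)\OPTp$ deterministically. By Lemmas~\ref{lem:flow}(c), \ref{lem:adm} and~\ref{lem:feas}, the ratio of the makespan to $\OPTp$ is at most
\[
1+\frac{(1+1/h)^2}{1-3/h}+\frac2m=2+\frac{5+1/h}{h-3}+\frac2m\le2+\frac7h,
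\]
where we used $h\ge12$ and $m\ge4h^3$.
\end{proof}

\section{Algorithm for Few Machines}

Let $\delta=\epsilon/(5m)$ and $K=\lceil4/\delta^2\rceil$. We measure time in units of $\theta=\frac{\delta}{mn}\sum_jt_j(1)$ and round the durations up to $d_j(a)=\lceil t_j(a)/\theta\rceil$. A schedule for the rounded durations gives a schedule for the true ones that is no longer. We call $d_j=d_j(1)$ the {\em length} of $j$. Since $t_j(1)\le a\,t_j(a)$, we have
\begin{equation}\label{eq:work}
d_j\le a\,d_j(a)\qquad\text{for all }a.
\end{equation}
For $P\subseteq J$, let $d(P)=\sum_{j\in P}d_j$, and let $\len(P)$ be the maximum of $d(C)$ over the chains $C\subseteq P$.

The algorithm tries every integer horizon $H\le mn/\delta+n$. For each, it searches for a {\em plan} by dynamic programming and executes the plan, if it finds one. It returns the shortest schedule obtained.

\head{Plans.}
The interval $[i-1,i)$ is called {\em slot} $i$. A plan treats each job $j$ in one of two ways.
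\begin{itemize}
\item It {\em places} $j$, with an allocation $a$ and an integer start $\sigma$. The job then ends at $\sigma+d_j(a)$, uses $a$ machines in the slots in between, and has work $a\,d_j(a)$.
\item It {\em batches} $j$ at an integer time $i$. The job then starts and ends at $i$, uses no slot, and has work $d_j$.
\end{itemize}
All starts and ends must lie in $[0,H]$, and no slot may use more than $m$ machines. The plan must also satisfy the {\em order condition}: if $j\prec j'$, then the end of $j$ is at most the start of $j'$. If $W$ is the total work and $P_i$ is the set of jobs batched at time $i$, the {\em cost} of the plan is
\[
W/m+\sum_i\len(P_i).
\]

\head{Execution.}
We execute a plan in rounds $i=0,1,\dots,H$, each with two steps.
\begin{enumerate}
\item Run $P_i$ by list scheduling. That is, whenever a machine is idle and an unstarted job of $P_i$ has no unfinished predecessor in $P_i$, start that job on that one machine. Placed jobs that are already running continue, and they release their machines when they finish. The step ends when all of $P_i$ has finished.
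\item If $i<H$, start the placed jobs whose start is $i$, and let one unit of time pass.
\end{enumerate}
At the end, we delete all periods in which every machine is idle.

\head{Subproblems.}
Add two dummy jobs with $\bot\prec j\prec\top$ for all $j\in J$. They are always placed on one machine, $\bot$ in slot $0$ and $\top$ in slot $H+1$. Let $J^+=J\cup\{\bot,\top\}$. For $B\subseteq J^+$, let $\dn B$ consist of $B$ and all its predecessors, and let $\up B$ consist of $B$ and all its successors. A set $Z$ is {\em simple} if
\[
Z=\up A\cap\dn B\qquad\text{for some }A,B\subseteq J^+\text{ with }|A|,|B|\le K+2m.
\]

A {\em configuration} of slot $i$ is a set of jobs together with placements, all of which use slot $i$, with total allocation at most $m$. Real jobs are placed within $[0,H]$. We use the same symbol for a configuration and for its set of at most $m$ jobs.

A {\em subproblem} is a tuple $(u,v,R_u,R_v,Z)$. Here $0\le u<v\le H+1$, the configurations $R_u$ and $R_v$ belong to slots $u$ and $v$, and $Z$ is a simple set containing both. The jobs of $Z\setminus(R_u\cup R_v)$ are called {\em inner} and must be real. The configurations must be {\em consistent}: a job of either one that uses both slots belongs to both, and a job that belongs to both has the same placement in both.

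A {\em solution} places or batches every inner job within $[u,v-1]$. Together with $R_u$ and $R_v$, it must satisfy the order condition on $Z$ and use at most $m$ machines in each of the slots $u,\dots,v$. Its cost is defined as for a plan, counting inner jobs only. The solutions of the {\em root} $(0,H+1,\{\bot\},\{\top\},J^+)$ are exactly the plans.

\head{Recurrence.}
We compute a value $V$ for every subproblem, in order of increasing $v-u$. If $v=u+1$, then $V=0$ when there are no inner jobs and the order condition holds on $Z$, and $V=\infty$ otherwise.

If $v>u+1$, a {\em split} is a pair of subproblems $(u,i,R_u,R,Z_L)$ and $(i,v,R,R_v,Z_R)$ such that
\begin{equation}\label{eq:split}
Z_L=Z\cap\dn Z_L,\qquad Z_R=Z\cap\up Z_R,\qquad Z_L\cap Z_R=R.
\end{equation}
The split places the jobs of $R\setminus(R_u\cup R_v)$ as $R$ prescribes, and it batches $P=Z\setminus(Z_L\cup Z_R)$ at time $i$. Its cost is $\len(P)$ plus $1/m$ times the work of the jobs that it places or batches. We let $V$ be the minimum, over all splits, of this cost plus the values of the two subproblems. If there is no split, then $V=\infty$.

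There are at most $(n+3)^{2(K+2m)}$ simple sets and $(2nmH)^{O(m)}$ configurations. So the numbers of subproblems and of splits are $(2nm/\epsilon)^{O(m^2/\epsilon^2)}$, which gives the running time in Theorem~\ref{thm:few}.

\section{Analysis for Few Machines}

We first relate the cost of a plan to the makespan, and check that the recurrence produces plans.

\begin{lemma}\label{lem:exec}
Executing a plan of cost $c$ gives a feasible non-preemptive schedule for the rounded durations, of makespan at most $(1-1/m)H+c$.
\end{lemma}
\begin{proof}
Every round before the last takes at least one unit of time. So a placed job with end $e$ has finished when round $e$ begins. A job batched at $e$ has finished when step 2 of round $e$ begins. Together with the order condition and the list rule, this gives the precedence rule. Step 1 starts jobs only on idle machines. In step 2 of round $i$, all running jobs are placed jobs that use slot $i+1$. This gives the capacity rule.

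We use Graham's argument for step 1. Take the job of $P_i$ that finishes last, then its predecessor in $P_i$ that finishes last, and so on. Whenever no job of this chain is running during the step, one of them is ready and waiting, so all machines are busy. Hence some machine is idle for at most $\len(P_i)$ time during the step.

Let $f$ be the total time in steps 1 during which all machines are busy. Let $b\le H$ be the total time in steps 2 during which some machine is busy. Then $b+mf\le W$, and the makespan is at most
\[
b+f+\sum_i\len(P_i)\le(1-1/m)\,b+W/m+\sum_i\len(P_i).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sound}
If a subproblem has finite value $V$, then the recurrence yields a solution of cost at most $V$.
\end{lemma}
\begin{proof}
We use induction on $v-u$. The case $v=u+1$ follows from consistency. Otherwise, combine an optimal split with solutions of its two subproblems. The two solutions share only the jobs of $R$, on which they agree, and each inner job is treated exactly once. By consistency, a job of $R\setminus(R_u\cup R_v)$ uses neither slot $u$ nor slot $v$. So all inner jobs lie within $[u,v-1]$.

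A job of $Z_L\setminus R$ is either inner in the left subproblem, or belongs to $R_u$ and does not use slot $i$. In both cases it ends by time $i-1$. Symmetrically, every job of $Z_R\setminus R$ starts at time $i$ or later. Thus the slots up to $i$ are used only by $Z_L$, and the slots from $i$ on are used only by $Z_R$. The capacity bound follows.

Let $j\prec j'$ be jobs of $Z$. If $j'\in Z_L$ or $j\in Z_R$, then by~\eqref{eq:split} both jobs lie in the same subproblem, and the order condition holds by induction. Otherwise $j\in(Z_L\setminus R)\cup P$ ends by time $i$, and $j'\in(Z_R\setminus R)\cup P$ starts at time $i$ or later. The bound on the cost holds because work is additive and $\len$ is subadditive.
\end{proof}

It remains to show that the root has a small value. The next lemma says that any set of jobs can be trimmed to one with few maximal elements by removing a batch that wastes little time.

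\begin{lemma}\label{lem:trim}
Let $Y\subseteq J$, and let $d^*>0$ satisfy $d_j\le d^*$ for all $j\in Y$. There is a set $B\subseteq Y$ with $|B|\le K$ such that $Q=Y\setminus\dn B$ satisfies
\[
\len(Q)\le\delta\,\big(d^*+d(Q)\big).
\]
The same holds with $\up B$ in place of $\dn B$.
\end{lemma}
\begin{proof}
By symmetry, we consider only $\dn B$. For $j\in Y$, let $e_j$ be the maximum of $d(C)$ over the chains $C\subseteq Y$ whose first job is $j$. Associate with $j$ the interval $[e_j-d_j,e_j)$. For $\tau\ge0$, let $B_\tau$ be the set of jobs whose intervals contain $\tau$, and let $Q_\tau=\{j\in Y:e_j\le\tau\}$. Clearly $\len(Q_\tau)\le\tau$.

We claim that $Q_\tau=Y\setminus\dn B_\tau$. If $j\in Y\cap\dn B_\tau$, then $e_j\ge e_{j'}>\tau$ for some $j'\in B_\tau$. Conversely, suppose that $e_j>\tau$. The intervals of a longest chain starting at $j$ partition $[0,e_j)$, so one of them contains $\tau$. Hence $j\in\dn B_\tau$. It now suffices to find $\tau$ with $|B_\tau|\le K$ and $\tau\le\delta(d^*+d(Q_\tau))$.

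\noindent{\bf Case 1:} $|B_\tau|\le K$ for some $\tau\le\delta d^*$. This value of $\tau$ works.

\noindent{\bf Case 2:} $|B_\tau|>K$ for all $\tau\le\delta d^*$. The jobs whose intervals meet $[0,\delta d^*]$ then have total length at least $K\delta d^*$, and they all belong to $Q_{2d^*}$. Let $\tau$ be the smallest time with $\tau\ge2d^*$ and $|B_\tau|\le K$. It exists because $|B_\tau|$ is a right-continuous step function that is eventually zero. We have $d(Q_\tau)\ge K\delta d^*$.

Every point of $[2d^*,\tau)$ lies in more than $K$ intervals, and these belong to jobs of $Q_\tau\cup B_\tau$. Therefore
\[
K(\tau-2d^*)\le d(Q_\tau)+d(B_\tau)\le d(Q_\tau)+Kd^*.
\]
Since $K\ge4/\delta^2$ and $\delta\le1$, we conclude that
\[
\tau\le3d^*+\frac{d(Q_\tau)}K\le\Big(\frac3{K\delta}+\frac1K\Big)d(Q_\tau)\le\delta\,d(Q_\tau).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that the rounded instance has a non-preemptive schedule $\mathcal O$ with integer start times and makespan at most $H$. Then the value of the root is at most $(1+2\delta m)H$.
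\end{lemma}
\begin{proof}
Add the dummy jobs to $\mathcal O$. In this proof, all starts and ends refer to $\mathcal O$. Let $\omega_j$ be the work of $j$ in $\mathcal O$, so that $d_j\le\omega_j$ by~\eqref{eq:work}. Call a subproblem {\em faithful} if its two configurations use the placements of $\mathcal O$, and all its inner jobs run within $[u,v-1]$. We prove by induction on $v-u$ that a faithful subproblem with inner set $X$ has
\begin{equation}\label{eq:inv}
V\le\sum_{j\in X}\Big(\frac{\omega_j}m+2\delta d_j\Big).
\end{equation}
The root is faithful, and $\sum_{j\in J}d_j\le\sum_{j\in J}\omega_j\le mH$. So~\eqref{eq:inv} implies the lemma.

If $v=u+1$, then $X=\emptyset$, and $V=0$ because $\mathcal O$ is feasible. Let $v>u+1$. If $X\ne\emptyset$, let $j^*$ be an inner job of maximum length, and let $i$ be a slot that it uses. If $X=\emptyset$, let $i=u+1$. In both cases $u<i<v$. Let $R$ consist of the jobs of $Z$ that use slot $i$, with their placements in $\mathcal O$. Define
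\[
Y_L=\{j\in X\setminus\dn R:\ j\text{ ends by }i-1\},\qquad
Y_R=\{j\in X\setminus\up R:\ j\text{ starts at or after }i\}.
\]
Lemma~\ref{lem:trim}, with $d^*=d_{j^*}$, gives $B\subseteq Y_L$ and $A\subseteq Y_R$ with trimmed sets $Q_L=Y_L\setminus\dn B$ and $Q_R=Y_R\setminus\up A$. If $X=\emptyset$, all these sets are empty. Put
\[
Z_L=Z\cap\dn(B\cup R\cup R_u),\qquad Z_R=Z\cap\up(A\cup R\cup R_v).
\]

\noindent{\em The sets are simple.} Write $Z=\up A_0\cap\dn B_0$ with $|A_0|,|B_0|\le K+2m$. The set $B'=B\cup R\cup R_u$ has at most $K+2m$ elements and lies in $Z\subseteq\dn B_0$. Hence $\dn B'\subseteq\dn B_0$, and $Z_L=\up A_0\cap\dn B'$. The argument for $Z_R$ is symmetric.

\noindent{\em They form a split into faithful subproblems.} Every job of $B'$ starts by time $i-1$, so its strict predecessors end by then. The jobs of $B$ and of $R_u\setminus R$ also end by $i-1$. Thus all of $Z_L\setminus R$ ends by $i-1$. Symmetrically, all of $Z_R\setminus R$ starts at or after $i$. This gives $Z_L\cap Z_R=R$, and the other two conditions in~\eqref{eq:split} hold by construction.

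A job of $R_u$ that uses slot $i$ belongs to $R$. A job of $R$ that uses slot $u$ is not inner, so it belongs to $R_u$ by the consistency of $R_u$ and $R_v$. Hence $R_u$ and $R$ are consistent. A job of $Z_L\setminus(R_u\cup R)$ ends by $i-1$, so it is not in $R_v$. It therefore belongs to $X$ and runs within $[u,i-1]$. So the left subproblem is faithful, and by symmetry so is the right one.

\noindent{\em The batch is $P=Q_L\cup Q_R$.} The set $P=Z\setminus(Z_L\cup Z_R)$ consists of inner jobs that do not use slot $i$. Consider an inner job that ends by $i-1$. It is not in $Z_R$. It is not in $\dn R_u$ either, because it starts at or after $u$. So it lies in $P$ exactly when it avoids $\dn R$ and $\dn B$, that is, exactly when it lies in $Q_L$. Symmetrically, an inner job that starts at or after $i$ lies in $P$ exactly when it lies in $Q_R$.

\noindent{\em The cost.} If $X=\emptyset$, the split costs nothing. Otherwise $Q_L$ and $Q_R$ are disjoint, and Lemma~\ref{lem:trim} gives
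\[
\len(P)\le\len(Q_L)+\len(Q_R)\le2\delta\,\big(d_{j^*}+d(P)\big).
\]
The split places the jobs of $R\cap X$, including $j^*$, with work $\omega_j$. It batches the jobs of $P$ with work $d_j\le\omega_j$. So its cost is at most the part of the sum in~\eqref{eq:inv} that belongs to $(R\cap X)\cup P$. The other jobs of $X$ are divided between the inner sets of the two subproblems, and~\eqref{eq:inv} follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We have $\frac1m\sum_jt_j(1)\le\OPT\le\sum_jt_j(1)$, and thus $n/\delta\le\OPT/\theta\le mn/\delta$. Take an optimal schedule and keep its allocations. With the rounded durations, start each job as soon as all jobs that finished by its original start have finished. This respects the precedence rule. Jobs that now run together had pairwise intersecting intervals, and hence a common point, in the original schedule. So the capacity rule holds as well.

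The new start times are integers. The new makespan $H$ is the total rounded duration of at most $n$ jobs whose original intervals were disjoint. Therefore
\[
H\le\OPT/\theta+n\le(1+\delta)\,\OPT/\theta,
\]
and $H\le mn/\delta+n$, so the algorithm tries this horizon. By Lemmas~\ref{lem:exec}, \ref{lem:sound} and~\ref{lem:complete}, its output has makespan at most
\[
\Big(2-\frac1m+2\delta m\Big)H\theta\le\Big(2-\frac1m+\frac{2\epsilon}5\Big)\Big(1+\frac\epsilon5\Big)\OPT\le\Big(2-\frac1m+\epsilon\Big)\OPT.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon\le1$. If $m\ge10^5$ and $h\ge7/\epsilon$, we apply Theorem~\ref{thm:many} and use $\OPTp\le\OPT$. Otherwise $m=O(\epsilon^{-3}\log(2/\epsilon))$, and the algorithm of Theorem~\ref{thm:few} runs in polynomial time for fixed $\epsilon$.
\end{proof}

\appendix
\section{Polynomial Algorithm for Solving the Flow Program}\label{ap:flow}

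Build a network with a source, a sink, and two nodes $j^-$ and $j^+$ for every job $j$. Join $j^-$ to $j^+$ by $N$ parallel arcs of capacity one, where the $k$-th arc has cost $-\ell_j(k\eta)$. Add arcs of cost zero and capacity $N$ from the source to the sink, from the source to every $j^-$, from every $j^+$ to the sink, and from $i^+$ to $j^-$ whenever $i\prec j$.

The network is acyclic, and its source-sink paths correspond to chains. An integral flow of value $N$ therefore decomposes into $N$ chains, and every choice of $N$ chains arises in this way. Since $\ell_j$ is non-increasing, the cheapest way to send $f_j$ units from $j^-$ to $j^+$ is along the first $f_j$ arcs. So the minimum cost of such a flow is the negative of the optimum of~\eqref{eq:flow}. The successive shortest path algorithm finds an integral minimum-cost flow with at most $N$ Bellman--Ford computations, on a network with $O(n^2+nN)$ arcs.

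\end{document}
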